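# Moduli theory of Hochschild pairs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwanari showed that the Lie algebra actions carried by the Hochschild pair of a stable ∞-category describe how its Hochschild homology changes when the category is deformed. We give a short proof of this theorem, including its refinement by cyclic deformations, over the same bases and for the same maps. A Nakayama argument replaces Poincaré/Koszul duality, and the comparison with Lie algebras is deduced from Hopf's theorem on commutative Hopf algebras.

## 1. Introduction

The link between deformations and Hochschild cohomology goes back to Gerstenhaber [Ge]. For stable ∞-categories it was formulated by Lurie [DAG], in terms of the $\mathbf E_2$-algebra of Hochschild cochains. The cochains also act on Hochschild chains, compatibly with the circle action [KS], [I1]. In [I2], Iwanari identified the meaning of this action in deformation theory. We reprove his theorem.

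Let $A$ be a connective noetherian commutative dg algebra over a field $k$ of characteristic zero. Fix a small idempotent-complete $A$-linear stable ∞-category $\mathcal C$, and put
$$\mathcal H^\bullet=\mathcal{HH}^\bullet(\mathcal C/A),\qquad \mathcal H_\bullet=\mathcal{HH}_\bullet(\mathcal C/A).$$
To a trivial square-zero extension $R$ of $A$ one attaches three spaces.

- $\mathrm{Def}_{\mathcal C}(R)$ consists of the deformations $\mathcal C_R$ of $\mathcal C$ to $R$.
- $\mathrm{Def}^{S^1}(\mathcal H_\bullet)(R)$ consists of the $S^1$-equivariant deformations of $\mathcal H_\bullet$ to $R$.
- $\mathrm{Def}^{\circlearrowleft}(\mathcal H_\bullet)(R)$ consists of the *cyclic deformations*, that is, the $S^1$-equivariant deformations of $\mathcal H_\bullet$ to $R\otimes_AS^1$.

On the algebraic side, a dg Lie algebra $L$ defines a formal stack $\mathcal F_L(R)=\mathrm{Map}(\mathbb D_\infty R,L)$, where $\mathbb D_\infty R$ is the Koszul dual Lie algebra of $R$. Let $\mathcal G_{\mathcal C}$ be the Lie algebra of the $\mathbf E_2$-algebra $\mathcal H^\bullet$, and let $\mathcal G_{\mathcal C}^{S^1}$ be its cotensor with the circle. The Hochschild pair yields an equivariant action and its restriction along the diagonal (Construction 8.1):
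$$\widehat A^L_{\mathcal C}:\mathcal G_{\mathcal C}^{S^1}\to \mathrm{End}^L(\mathcal H_\bullet),\qquad A^L_{\mathcal C}:\mathcal G_{\mathcal C}\to \mathrm{End}^L(\mathcal H_\bullet)^{hS^1}.$$

**Theorem 1.1** ([I2, Theorems 1.1 and 1.2]). *There is a canonically commutative diagram*
$$
\begin{array}{ccccc}
\mathrm{Def}_{\mathcal C}&\xrightarrow{\ M^{\circlearrowleft}_{\mathcal C}\ }&\mathrm{Def}^{\circlearrowleft}(\mathcal H_\bullet)&\xrightarrow{\ N_{\mathcal C}\ }&\mathrm{Def}^{S^1}(\mathcal H_\bullet)\\[2pt]
\big\downarrow{\scriptstyle J_{\mathcal C}}&&\big\downarrow{\scriptstyle J^{\circlearrowleft}}&&\big\downarrow{\scriptstyle J^{S^1}}\\[2pt]
\mathcal F_{\mathcal G_{\mathcal C}}&\xrightarrow{\ \mathfrak T_{\mathcal C}\ }&\mathcal F^{\circlearrowleft}&\xrightarrow{\ \rho\ }&\mathcal F_{\mathrm{End}^L(\mathcal H_\bullet)^{hS^1}}
\end{array}
$$
*with the following properties.*

1. *The upper row is $\mathcal C_R\mapsto\mathcal{HH}_\bullet(\mathcal C_R/A)\mapsto\mathcal{HH}_\bullet(\mathcal C_R/R)$.*
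2. *The space $\mathcal F^{\circlearrowleft}(R)$ is naturally equivalent to the space of equivariant Lie algebra maps $(\mathbb D_\infty R)^{S^1}\to\mathrm{End}^L(\mathcal H_\bullet)$. In these terms $\mathfrak T_{\mathcal C}$ is $p\mapsto\widehat A^L_{\mathcal C}\circ p^{S^1}$, and $\rho$ is restriction along the diagonal.*
3. *The lower composite is the morphism of formal stacks induced by $A^L_{\mathcal C}$.*

*The method.* Write $h=\mathcal{HH}_\bullet(-/A)$, and let $\mathbb D_n$ denote $\mathbf E_n$-Koszul duality. The substance of the theorem is that two canonical maps are invertible:
$$h(\mathbb D_2R)\xrightarrow{\ \lambda\ }\mathbb D_1(hR)\xleftarrow{\ \nu\ }U_1\big((\mathbb D_\infty R)^{S^1}\big).$$
In [I2], the map $\lambda$ is treated by the Poincaré/Koszul duality theorem of Ayala and Francis [AF2]. The map $\nu$ is compared with a second map, which is then studied using Postnikov towers, Poincaré–Birkhoff–Witt estimates and biduality for enveloping algebras.

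We need none of these steps. For $\lambda$, we regard $R=A\oplus M$ as a module over $hR$ and apply a degree argument to the sequence $M\to R\to A$. For $\nu$, we use that the suspension of a commutative algebra is free. The only biduality theorem we quote is Lurie's, for trivial square-zero extensions, and it is already needed to define $\mathcal G_{\mathcal C}$.

*Earlier work.* The statement, the notion of cyclic deformation, and the reduction to $\lambda$ and $\nu$ are Iwanari's. His is the only previous proof we know. The passage from deformations to actions of Koszul duals is due to Lurie [DAG, §5]. Campbell [Ca] proved a duality between the Hochschild homologies of an associative algebra and its $\mathbf E_1$-Koszul dual. Our Lemma 6.5 is a double-centralizer argument in the tradition of [DGI]. Section 7 is guided by the known formula $U_1L\simeq Ch_\bullet(\Omega L)$ of [AF1], [GR], [Kn], and by the classical use of Hopf algebras in [MM].

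Sections 2 and 3 fix notation and state the results we quote, and Section 4 outlines the argument. Section 5 constructs actions from deformations. Sections 6 and 7 treat $\lambda$ and $\nu$, and Section 8 concludes the proof.

## 2. Notation and Convention

We work with ∞-categories as in [HTT], [HA]. Spaces are allowed to be large. Grading is homological, and a complex *lies in degrees* $\le m$ if its homotopy groups vanish above $m$.

- *Noetherian* has the meaning of [He] and [I2]: the ring $\pi_0A$ is noetherian and $\bigoplus_i\pi_iA$ is a finitely generated module over it. In particular $A$ is bounded.
- $\mathrm{Alg}_n$, $\mathrm{CAlg}$ and $\mathrm{Lie}$ are the ∞-categories of $\mathbf E_n$-algebras, commutative algebras and dg Lie algebras over $A$. We identify $\mathbf E_2$-algebras with associative algebras in $\mathrm{Alg}_1$.
- A superscript $+$ means augmented, $\overline B$ is the augmentation ideal of $B$, and $(-)^\vee$ is the linear dual over the base.
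- $\Sigma B=A\otimes_BA$ is the suspension of $B$ in $\mathrm{CAlg}^+$.
- $\mathrm{Art}_A\subset\mathrm{CAlg}^+$ is the full subcategory of trivial square-zero extensions $A\oplus M$, where $M$ is a finite sum of modules $A[d]$ with $d\ge0$.
- $\mathcal St_A$ is the symmetric monoidal ∞-category of small idempotent-complete $A$-linear stable ∞-categories. The functor $\mathrm{Perf}:\mathrm{Alg}_1\to\mathcal St_A$ is symmetric monoidal.

*Group actions.* We write $\mathcal M^{BS^1}$ for the ∞-category of objects of $\mathcal M$ with an $S^1$-action. The symbol $(-)^{hS^1}$ denotes homotopy fixed points, while $L^{S^1}$ always denotes the cotensor.

## 3. Background

### 3.1. Bar filtrations

Let $P$ be an augmented associative $k$-algebra and $N$ a left $P$-module. The skeleta of the bar construction give an exhaustive increasing filtration of $k\otimes_PN$ with layers
$$\overline P[1]^{\otimes j}\otimes N,\qquad j\ge0.\tag{3.1}$$
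The Hochschild complex of $P$ has such a filtration too, with the layers (3.1) for $N=P$.

Call $B\in\mathrm{CAlg}^+$ *locally finite* if $B\simeq B_0\otimes_kA$, where $B_0$ is a connective augmented commutative $k$-algebra with finite-dimensional homotopy groups. Every object of $\mathrm{Art}_A$ is locally finite. By (3.1), if $B$ is locally finite then so are $\Sigma B$ and $B\otimes_AS^1$, and the augmentation ideal of $\Sigma^nB_0$ lies in degrees $\ge n$.

Since $A$ is bounded, every complex $V$ over $k$ with finite-dimensional homotopy groups satisfies
$$V^\vee\otimes_kA\xrightarrow{\ \sim\ }(V\otimes_kA)^\vee.\tag{3.2}$$

### 3.2. Koszul duals

A *pairing* of $B,C\in\mathrm{Alg}_n^+$ is a map of $\mathbf E_n$-algebras $\pi:B\otimes C\to A$ extending both augmentations. By definition of the Koszul dual, pairings correspond to maps $C\to\mathbb D_nB$ in $\mathrm{Alg}_n^+$. We call $\pi$ *universal* if this map is an equivalence.

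Put $\mathrm{Env}(B)=\int_{\mathbb R^n\smallsetminus\{0\}}B$. This is an associative algebra, $B$ is a left module over it, and $B\mapsto(\mathrm{Env}(B),B)$ is symmetric monoidal. Thus $\pi$ induces a pairing $\mathrm{Env}(\pi)$ of associative algebras, and $\pi$ itself is $\mathrm{Env}(B)\otimes\mathrm{Env}(C)$-linear. We quote two facts.

**(K1)** *The pairing $\pi$ is universal if and only if its adjoint $C\to\mathrm{Hom}_{\mathrm{Env}(B)}(B,A)$ is an equivalence.*

This is the formula for the centralizer of $B\to A$ [HA, 5.3.1.30], combined with the identification of operadic $B$-modules with $\mathrm{Env}(B)$-modules [Fr, §§2–3].

**(K2)** *Let $A=k$ and $R=k\oplus M\in\mathrm{Art}_k$. Then $\mathbb D_nR$ is the free $\mathbf E_n$-algebra on $M^\vee[-n]$, naturally in $M$, and $R\to\mathbb D_n\mathbb D_nR$ is an equivalence* [DAG, 4.4.5, 4.5.6].

For $n=1$, a pairing is an action of $C$ on the left $B$-module $A$. It is universal exactly when $C\to\mathrm{Hom}_B(A,A)$ is an equivalence.

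For commutative $B$, the algebra $\mathrm{Env}(B)=B\otimes_AS^{n-1}$ acts on $B$ through the multiplication map, and $A\otimes_{\mathrm{Env}(B)}B=\Sigma^nB$. So (K1) gives the familiar natural equivalence of modules
$$\mathbb D_nB\simeq(\Sigma^nB)^\vee.\tag{3.3}$$

**Lemma 3.1.** *Let $\pi:B_0\otimes C_0\to k$ be a universal pairing over $k$, with $B_0$ commutative and locally finite. Then $\pi\otimes_kA$ is universal over $A$.*

*Proof.* The map in (K1) for $\pi\otimes_kA$ is the composite
$$C_0\otimes_kA\to(\Sigma^nB_0)^\vee\otimes_kA\to(\Sigma^nB_0\otimes_kA)^\vee.$$
The first arrow is invertible by hypothesis, and the second by (3.2). ∎

If $S^1$ acts on $B$ and $C$, the space of equivariant pairings is $\mathrm{Map}(C,\mathbb D_nB)^{hS^1}$. Hence the Koszul dual of $B$ in $\mathrm{Mod}_A^{BS^1}$ is $\mathbb D_nB$ with the induced action.

### 3.3. Formal stacks and enveloping algebras

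The Chevalley–Eilenberg chain complex $Ch_\bullet(L)$ has a natural exhaustive filtration with layers $\mathrm{Sym}^j(L[1])$. Limits and sifted colimits of Lie algebras are computed on underlying modules. Therefore $Ch_\bullet$, the loop functor $\Omega$ and the cotensor $(-)^{S^1}$ preserve sifted colimits.

The functor $Ch^\bullet=Ch_\bullet^\vee:\mathrm{Lie}\to(\mathrm{CAlg}^+)^{op}$ has a right adjoint $\mathbb D_\infty$. It sends the free Lie algebra on $V$ to $A\oplus V^\vee[-1]$. A *formal stack* is a functor $X$ from $\mathrm{Art}_A$ to spaces that preserves finite products and for which each $X(A\oplus M)\to\Omega X(A\oplus M[1])$ is an equivalence. We quote Hennion's theorem [He, §1].

**(L)** *For $R\in\mathrm{Art}_A$, the map $R\to Ch^\bullet\mathbb D_\infty R$ is an equivalence. The functor $L\mapsto\mathcal F_L=\mathrm{Map}(\mathbb D_\infty(-),L)$ is an equivalence from $\mathrm{Lie}$ to formal stacks.*

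It follows that every Lie algebra has the canonical presentation
$$L\simeq\operatorname*{colim}_{\mathbb D_\infty R\to L}\mathbb D_\infty R\qquad(R\in\mathrm{Art}_A).\tag{3.4}$$
The indexing category has finite coproducts, so it is sifted.

The products and loop squares in the definition of a formal stack are base changed from $k$. By (K2) and Lemma 3.1, the functor $\mathbb D_n$ turns them into coproducts and pushouts. So for $B\in\mathrm{Alg}_n$ the functor $R\mapsto\mathrm{Map}_{\mathrm{Alg}_n}(\mathbb D_nR,B)$ is a formal stack. Denote its Lie algebra by $\mathrm{res}_nB$. By (3.4), the functor $\mathrm{res}_n$ has the left adjoint
$$U_nL=\operatorname*{colim}_{\mathbb D_\infty R\to L}\mathbb D_nR,\qquad\text{and}\qquad U_n\mathbb D_\infty R\simeq\mathbb D_nR.\tag{3.5}$$
These are the enveloping algebra functors of [I2, §3.5].

### 3.4. Hochschild homology and cohomology

The functor $h=\mathcal{HH}_\bullet(-/A):\mathcal St_A\to\mathrm{Mod}_A^{BS^1}$ is symmetric monoidal and preserves filtered colimits (see [I1, §6], [BGT, §10]). For $B\in\mathrm{Alg}_1$, the complex $hB:=h(\mathrm{Perf}_B)$ is the cyclic bar construction, which is also $\int_{S^1}B$ [HA, 5.5.3.11]. In particular $h$ preserves sifted colimits of algebras. For commutative $B$ we have $hB\simeq B\otimes_AS^1$ equivariantly [NS, IV.2.2].

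The algebra $\mathcal H^\bullet$ is the universal $\mathbf E_2$-algebra acting on $\mathcal C$: left $\mathrm{Perf}_C$-module structures on $\mathcal C$ correspond to maps $C\to\mathcal H^\bullet$ in $\mathrm{Alg}_2$. See [DAG, §5.3] or [BR, §2.1] for $\mathrm{Ind}(\mathcal C)$. Such actions preserve compact objects because $\mathrm{Perf}_C$ is generated by its unit.

Applying $h$ to the universal action gives a map in $\mathrm{Alg}_1^{BS^1}$,
$$a:h(\mathcal H^\bullet)\to\mathrm{End}(\mathcal H_\bullet).$$
The triple $(\mathcal H^\bullet,\mathcal H_\bullet,a)$ is the algebra over the Kontsevich–Soibelman operad constructed in [I1]. We put $\mathcal G_{\mathcal C}=\mathrm{res}_2\mathcal H^\bullet$ and $\mathrm{End}^L(\mathcal H_\bullet)=\mathrm{res}_1\mathrm{End}(\mathcal H_\bullet)$.

## 4. Guide

(i) Any pairing of $B$ with $C$, universal or not, turns a deformation over $B$ into an action of $C$. This construction commutes with $h$. That gives the left square of Theorem 1.1 once $\lambda$ is inverted. The right square is a naturality square.

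(ii) Let $C=\mathbb D_2R$. By (K1) and (K2), the $hR$-module $R$ and the $hC$-module $C$ are dual to each other. The sequence $M\to R\to k$ transfers this reflexivity from $R$ to $k$, and reflexivity of $k$ forces $\lambda$ to be invertible.

(iii) For locally finite $B$, the complex $\mathbb D_1B$ is $Ch_\bullet(\Omega\mathbb D_\infty B)$. Since $Ch_\bullet\circ\Omega$ preserves the colimit (3.4), the map $\nu$ is invertible.

## 5. Deformations and pairings

Let $\mathcal M$ be a symmetric monoidal ∞-category with geometric realizations, preserved by $\otimes$ in each variable. Let $\mathrm{Pair}(\mathcal M)$ be the ∞-category of pairings $\pi:B\otimes C\to\mathbf 1$ of associative algebras in $\mathcal M$. A morphism is a pair of algebra maps compatible with the pairings. For $X\in\mathcal M$, put
$$\mathrm{Def}_X(B)=\mathrm{RMod}_B(\mathcal M)^\simeq\times_{\mathcal M^\simeq}\{X\},\qquad \mathrm{Act}_X(C)=\mathrm{LMod}_C(\mathcal M)\times_{\mathcal M}\{X\}.$$
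The first fibre is taken along $N\mapsto N\otimes_B\mathbf 1$, and it is covariant in the augmented algebra $B$. The second is taken along the forgetful functor, and it is contravariant in $C$.

**Construction 5.1.** A pairing $\pi$ makes $\mathbf 1$ a $B$-$C^{op}$-bimodule, and so defines
$$j_\pi:\mathrm{Def}_X(B)\to\mathrm{Act}_X(C),\qquad N\mapsto N\otimes_B\mathbf 1.$$
The relative tensor product is functorial in algebras and bimodules together [HA, §4.4.2]. So this formula is a functor over $\mathrm{Pair}(\mathcal M)$ from the left fibration classified by $\mathrm{Def}_X(B)$ to the right fibration classified by $\mathrm{Act}_X(C)$. Equivalently, it is a point
$$j\in\lim_{\pi\in\mathrm{Pair}(\mathcal M)^{op}}\mathrm{Map}\big(\mathrm{Def}_X(B),\mathrm{Act}_X(C)\big).\tag{5.1}$$

Now let $B$ and $C$ be diagrams of augmented algebras indexed by $I$ and $I^{op}$. Let $\mathrm{Tw}(I)\to I\times I^{op}$ be the twisted arrow category. A *family of pairings* is a functor $\pi:\mathrm{Tw}(I)\to\mathrm{Pair}(\mathcal M)$ lying over $B\times C$. It assigns a pairing $B_i\otimes C_{i'}\to\mathbf 1$ to each arrow $i\to i'$.

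Recall the end formula [GHN, Proposition 5.1]:
$$\mathrm{Nat}(F,G)\simeq\lim_{(i\to i')\in\mathrm{Tw}(I)^{op}}\mathrm{Map}(F(i),G(i')).$$
By this formula, restricting (5.1) along a family $\pi$ gives a natural transformation of functors on $I$,
$$j_\pi:\mathrm{Def}_X\circ B\to\mathrm{Act}_X\circ C.$$
When Koszul duals $\mathbb D$ exist, the same formula identifies families with natural transformations $C\to\mathbb D\circ B$. The *universal family* on $B$ corresponds to the identity of $\mathbb D\circ B$.

**Lemma 5.2.** *Let $\pi$ be a family of pairings of $B$ with $C$.*

1. *For a natural transformation $u:C'\to C$, we have $j_{u^*\pi}\simeq u^*\circ j_\pi$.*
2. *Let $F:\mathcal M\to\mathcal N$ be a symmetric monoidal functor, with $\mathcal N$ as above. Suppose that*
$$F(N)\otimes_{F(B_i)}F(B')\to F(N\otimes_{B_i}B')$$
*is an equivalence for every right $B_i$-module $N$, whenever $B_i\to B'$ is a transition map or the augmentation. Then $F$ induces $\mathrm{Def}_X\circ B\to\mathrm{Def}_{FX}\circ FB$, and $F\circ j_\pi\simeq j_{F\pi}\circ F$.*

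*Proof.* For (1), restrict (5.1) along the morphism of families $(\mathrm{id},u):u^*\pi\to\pi$.

For (2), the hypothesis says that $F$ commutes with base change and with reduction. This gives the map of deformation functors. The comparison map for relative tensor products is natural in bimodules. Applied to the bimodule $\mathbf 1$, it is an equivalence of left $F(C_{i'})$-modules
$$F(N)\otimes_{F(B_i)}\mathbf 1\to F(N\otimes_{B_i}\mathbf 1),$$
natural in $(i\to i',N)$. It lies over the identity of $FX$, because the same map exhibits $F(N)$ as a deformation of $FX$. This is the required homotopy. ∎

## 6. Cyclic deformations and Koszul duals

### 6.1. The maps

The following base change property is standard. We recall the argument, which is also that of [I2, §6.3].

**Lemma 6.1.** *For $R\to R'$ in $\mathrm{CAlg}$ and $\mathcal D\in\mathcal St_R$, the map $h(\mathcal D)\otimes_{hR}hR'\to h(\mathcal D\otimes_RR')$ is an equivalence.*

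*Proof.* Both sides preserve filtered colimits in $\mathcal D$. Moreover $\mathcal D$ is the filtered union of its thick subcategories generated by one object. So we may take $\mathcal D=\mathrm{Perf}_B$ for an associative $R$-algebra $B$. Then $\mathcal D\otimes_RR'=\mathrm{Perf}_{B\otimes_RR'}$, and $B\otimes_RR'$ is the realization of $B\otimes R^{\otimes\bullet}\otimes R'$ in $\mathrm{Alg}_1$. On algebras, $h$ preserves tensor products and realizations. ∎

**Construction 6.2.** As functors of $R\in\mathrm{Art}_A$, the spaces of the introduction are
$$\mathrm{Def}_{\mathcal C}(\mathrm{Perf}_R),\qquad \mathrm{Def}^{\circlearrowleft}(\mathcal H_\bullet)(R)=\mathrm{Def}_{\mathcal H_\bullet}(hR),\qquad \mathrm{Def}^{S^1}(\mathcal H_\bullet)(R)=\mathrm{Def}_{\mathcal H_\bullet}(R).$$
The first is formed in $\mathcal St_A$. The other two are formed in $\mathrm{Mod}_A^{BS^1}$, with the trivial action on $R$. By Lemma 6.1, the functor $h$ induces $M^{\circlearrowleft}_{\mathcal C}$. Base change along the map $\sigma:hR\to R$ coming from $S^1\to\ast$ defines $N_{\mathcal C}$.

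Let $\tau$ be the universal family of $\mathbf E_2$-pairings $R\otimes\mathbb D_2R\to A$ on $\mathrm{Art}_A$. Then $\mathrm{Perf}_\tau$ is a family in $\mathcal St_A$, and we set
$$J_{\mathcal C}=j_{\mathrm{Perf}_\tau}:\mathrm{Def}_{\mathcal C}(R)\to\mathrm{Map}_{\mathrm{Alg}_2}(\mathbb D_2R,\mathcal H^\bullet)=\mathcal F_{\mathcal G_{\mathcal C}}(R).$$

The universal family on all augmented algebras $B$ in $\mathrm{Mod}_A^{BS^1}$ gives a natural map
$$J_B:\mathrm{Def}_{\mathcal H_\bullet}(B)\to\mathrm{Map}_{\mathrm{Alg}_1^{BS^1}}(\mathbb D_1B,\mathrm{End}(\mathcal H_\bullet)).$$
For $B=hR$ this is $J^{\circlearrowleft}$, and its target is by definition $\mathcal F^{\circlearrowleft}(R)$. For $B=R$ it is $J^{S^1}$, and its target is $\mathcal F_{\mathrm{End}^L(\mathcal H_\bullet)^{hS^1}}(R)$, since the action on $\mathbb D_1R$ is trivial. The map $\rho$ is restriction along $\mathbb D_1(\sigma)$.

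Finally, the family $h\tau$ is classified by a natural equivariant map
$$\lambda:h(\mathbb D_2R)\to\mathbb D_1(hR).$$

**Proposition 6.3.** *There is a canonical homotopy $\lambda^*\circ J^{\circlearrowleft}\circ M^{\circlearrowleft}_{\mathcal C}\simeq T\circ J_{\mathcal C}$, where $T$ sends $q:\mathbb D_2R\to\mathcal H^\bullet$ to $a\circ h(q)$.*

*Proof.* The two parts of Lemma 5.2, together with Lemma 6.1, give
$$\lambda^*\circ J^{\circlearrowleft}\circ M^{\circlearrowleft}_{\mathcal C}\simeq j_{h\tau}\circ M^{\circlearrowleft}_{\mathcal C}\simeq h\circ J_{\mathcal C}.$$
The last $h$ is the map $\mathrm{Act}_{\mathcal C}(\mathrm{Perf}_C)\to\mathrm{Act}_{\mathcal H_\bullet}(hC)$ at $C=\mathbb D_2R$. This map is natural in $C\in\mathrm{Alg}_2$, and its source is represented by $\mathcal H^\bullet$. It takes the universal action to $a$. By the Yoneda lemma it is $q\mapsto a\circ h(q)$. ∎

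### 6.2. The first duality

**Proposition 6.4.** *The map $\lambda$ is an equivalence for every $R\in\mathrm{Art}_A$.*

We deduce this from a criterion for universality. Let $E\otimes P\to k$ be a pairing of associative $k$-algebras, so that $k$ is a left $E\otimes P$-module. Then
$$F=\mathrm{Hom}_E(-,k),\qquad G=\mathrm{Hom}_P(-,k)$$
are exact contravariant functors between left $E$-modules and left $P$-modules. Maps $N'\to F(N)$ and maps $N\to G(N')$ both correspond to $E\otimes P$-linear maps $N\otimes N'\to k$. Let $\eta_N:N\to GF(N)$ be the unit of this adjunction. Call $N$ *reflexive* if $\eta_N$ is an equivalence.

**Lemma 6.5.** *Suppose that $E$ is connective and that $\overline P$ lies in degrees $\le-1$. Suppose there is a fibre sequence of $E$-modules*
$$\bigoplus_{i=1}^rk[d_i]\to N\to k,\qquad d_i\ge0,$$
*with $N$ reflexive. Then the pairing is universal.*

*Proof.* We first show that $k$ is reflexive. The complex $F(k)=(k\otimes_Ek)^\vee$ lies in degrees $\le0$. By (3.1), so does $k\otimes_PF(k)$. Its dual $GF(k)$ is therefore connective, and so is $K=\mathrm{cofib}(\eta_k)$. The functor $\mathrm{cofib}(\eta_{(-)})$ is exact and vanishes on $N$. Hence
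$$K\simeq\bigoplus_{i=1}^rK[d_i+1].$$
A lowest nonzero homotopy group of $K$ could not occur on the right. So $K=0$.

Let $\ell:P\to F(k)$ be the action map, a map of left $P$-modules. We must show that $Z=\mathrm{cofib}(\ell)$ vanishes. The composite
$$k\xrightarrow{\ \eta_k\ }GF(k)\xrightarrow{\ G(\ell)\ }G(P)=k$$
is the identity, so $G(\ell)$ is invertible. Thus $(k\otimes_PZ)^\vee=G(Z)=0$, and so $k\otimes_PZ=0$.

The complex $Z$ is bounded above. Suppose it is nonzero, with top degree $t$. By (3.1), the cofibre of $Z\to k\otimes_PZ$ lies in degrees $\le t$. But this cofibre is $Z[1]$, a contradiction. ∎

*Proof of Proposition 6.4.* Let $\pi:R\otimes C\to A$ be the universal $\mathbf E_2$-pairing. We must show that $h\pi$ is universal, and for this the circle action can be forgotten. Write $R=R_0\otimes_kA$. The functor $h$ commutes with base change. So Lemma 3.1, applied to $R_0$ and to $hR_0$, reduces us to the case $A=k$.

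We first identify $h\pi$ with $\mathrm{Env}(\pi)$. Both are obtained by integrating $\pi$ over an annulus, but with different framings. The group $SO(2)$ acts on $\mathrm{Alg}_2$, and its homotopy fixed points are the oriented disk algebras [HA, §5.4.2]. The commutative algebra $R$ is a fixed point. Hence $SO(2)$ acts on the ∞-category of pairings with first algebra $R$, and the final object $\pi$ is a fixed point. Thus $\pi$ is a pairing of oriented disk algebras. Its factorization homology depends only on orientations, so polar coordinates give $\mathrm{Env}(\pi)\simeq h\pi$.

We now apply Lemma 6.5 to $h\pi$, with $E=hR$, $P=hC$ and $N=R$. The algebra $E$ is connective. By (3.3), $\overline C$ lies in degrees $\le-2$, so $\overline P$ lies in degrees $\le-1$ by (3.1). Since $E$ acts through $R=k\oplus M$, the sequence $M\to R\to k$ has the required form.

It remains to see that $R$ is reflexive. The $E\otimes P$-linear map $\pi$ has two adjoints,
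$$\alpha:C\to F(R),\qquad\beta:R\to G(C),\qquad\text{with}\quad\beta\simeq G(\alpha)\circ\eta_R.$$
By (K1), $\alpha$ is an equivalence. By (K2), the pairing $\pi$ is also universal with its factors exchanged, so (K1) shows that $\beta$ is an equivalence. Hence so is $\eta_R$. ∎

## 7. Enveloping algebras and Hochschild homology

Let $B\in\mathrm{CAlg}^+$ and $R\in\mathrm{Art}_A$. By (L) and adjunction, maps $\mathbb D_\infty R\to\mathbb D_\infty B$ correspond to maps $B\to R$. So (3.5) gives a natural map of algebras
$$\nu_B:U_1\mathbb D_\infty B=\operatorname*{colim}_{B\to R}\mathbb D_1R\longrightarrow\mathbb D_1B.$$
For $B\in\mathrm{Art}_A$ it is the equivalence in (3.5).

**Proposition 7.1.** *If $B$ is locally finite, then $\nu_B$ is an equivalence.*

For $S\in\mathrm{CAlg}^+$, let $c_S:Ch_\bullet(\mathbb D_\infty S)\to S^\vee$ be the transpose of the adjunction map $S\to Ch^\bullet(\mathbb D_\infty S)$.

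**Lemma 7.2.** *If $B$ is locally finite, then $c_{\Sigma B}$ is an equivalence.*

*Proof.* Write $B=B_0\otimes_kA$. The pinch map $\Sigma B_0\to\Sigma B_0\otimes\Sigma B_0$ makes $\pi_*\Sigma B_0$ a connected graded-commutative Hopf algebra, finite-dimensional in each degree. By Hopf's theorem [Ha, Theorem 3C.4], such an algebra in characteristic zero is free graded-commutative. Choosing generators, we get
$$\Sigma B\simeq\mathrm{Sym}_A(W),\qquad W=W_0\otimes_kA,$$
where $W_0$ lies in degrees $\ge1$ and is finite-dimensional in each degree.

Let $\mathfrak a$ be the abelian Lie algebra $W_0^\vee[-1]\otimes_kA\simeq W^\vee[-1]$, so that $Ch_\bullet(\mathfrak a)=\mathrm{Sym}_k(W_0^\vee)\otimes_kA$. Let
$$\phi:\mathrm{Sym}_A(W)\to Ch^\bullet(\mathfrak a)$$
be the algebra map sending $W$ to the linear cochains. It is given by the usual pairing of $\mathrm{Sym}(W_0)$ with $\mathrm{Sym}(W_0^\vee)$, which is perfect in each degree in characteristic zero. By (3.2), the transpose $\phi^t:Ch_\bullet(\mathfrak a)\to\mathrm{Sym}_A(W)^\vee$ is an equivalence.

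Let $\psi:\mathfrak a\to\mathbb D_\infty\mathrm{Sym}_A(W)$ be adjoint to $\phi$. On maps out of the free Lie algebra on $V$, it induces the transposition equivalence
$$\mathrm{Map}(V,W^\vee[-1])\to\mathrm{Map}_{\mathrm{CAlg}^+}\big(\mathrm{Sym}_A(W),A\oplus V^\vee[-1]\big)=\mathrm{Map}(W,V^\vee[-1]).$$
So $\psi$ is an equivalence. The lemma follows, since $c_{\Sigma B}\circ Ch_\bullet(\psi)\simeq\phi^t$. ∎

*Proof of Proposition 7.1.* The functor $\mathbb D_\infty$ takes colimits of algebras to limits, so $\mathbb D_\infty\Sigma\simeq\Omega\mathbb D_\infty$. With (3.3), the maps $c_{\Sigma(-)}$ form a natural transformation
$$Ch_\bullet(\Omega\mathbb D_\infty(-))\to\mathbb D_1(-)$$
of module-valued functors. Sifted colimits of algebras are computed in modules, so naturality gives a commutative square
$$
\begin{array}{ccc}
\displaystyle\operatorname*{colim}_{B\to R}Ch_\bullet(\Omega\mathbb D_\infty R)&\longrightarrow&Ch_\bullet(\Omega\mathbb D_\infty B)\\[4pt]
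\big\downarrow&&\big\downarrow\\[2pt]
\displaystyle\operatorname*{colim}_{B\to R}\mathbb D_1R&\xrightarrow{\ \nu_B\ }&\mathbb D_1B.
\end{array}
$$
The vertical maps are equivalences by Lemma 7.2. The top map is an equivalence because $Ch_\bullet\circ\Omega$ preserves the sifted colimit (3.4). ∎

Take $B=hR=R\otimes_AS^1$. Then $\mathbb D_\infty(hR)\simeq(\mathbb D_\infty R)^{S^1}$, and $\mathbb D_\infty(\sigma)$ is the diagonal. We obtain an equivalence
$$\nu=\nu_{hR}:U_1\big((\mathbb D_\infty R)^{S^1}\big)\xrightarrow{\ \sim\ }\mathbb D_1(hR).$$
It is equivariant and natural in $R$, because $\nu_B$ is natural in $B$.

**Corollary 7.3.** *There is an essentially unique natural equivalence $\delta_L:h(U_2L)\to U_1(L^{S^1})$ of functors $\mathrm{Lie}\to\mathrm{Alg}_1^{BS^1}$ which restricts to $\nu^{-1}\circ\lambda$ on the Lie algebras $\mathbb D_\infty R$.*

*Proof.* Both functors preserve sifted colimits. By (3.4), they are left Kan extended from the full subcategory of the $\mathbb D_\infty R$. There $\nu^{-1}\circ\lambda$ is an equivalence by Proposition 6.4. ∎

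## 8. Moduli and Lie algebra actions

**Construction 8.1.** Let $\epsilon:U_2\mathcal G_{\mathcal C}\to\mathcal H^\bullet$ be the counit. As in [I2, §8.1], define $\widehat A^L_{\mathcal C}$ to be the adjoint of
$$U_1(\mathcal G_{\mathcal C}^{S^1})\xrightarrow{\ \delta^{-1}\ }h(U_2\mathcal G_{\mathcal C})\xrightarrow{\ h(\epsilon)\ }h(\mathcal H^\bullet)\xrightarrow{\ a\ }\mathrm{End}(\mathcal H_\bullet).$$
The diagonal $\Delta:\mathcal G_{\mathcal C}\to\mathcal G_{\mathcal C}^{S^1}$ is equivariant for the trivial action on its source. So $\widehat A^L_{\mathcal C}\circ\Delta$ amounts to a map $A^L_{\mathcal C}:\mathcal G_{\mathcal C}\to\mathrm{End}^L(\mathcal H_\bullet)^{hS^1}$.

Using Proposition 6.4, define $\mathfrak T_{\mathcal C}=(\lambda^*)^{-1}\circ T$. Thus $\mathfrak T_{\mathcal C}$ sends $q:\mathbb D_2R\to\mathcal H^\bullet$ to $a\circ h(q)\circ\lambda^{-1}$.

*Proof of Theorem 1.1.* The left square commutes by Proposition 6.3. The right square is the naturality square of $J_B$ for $\sigma:hR\to R$.

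(1) By construction, $M^{\circlearrowleft}_{\mathcal C}(\mathcal C_R)=\mathcal{HH}_\bullet(\mathcal C_R/A)$, and $N_{\mathcal C}$ sends this to $\mathcal{HH}_\bullet(\mathcal C_R/A)\otimes_{hR}R$. The latter is $\mathcal{HH}_\bullet(\mathcal C_R/R)$. Indeed, on cyclic bar constructions this is the termwise identity
$$(X_0\otimes_A\cdots\otimes_AX_m)\otimes_{R^{\otimes(m+1)}}R\simeq X_0\otimes_R\cdots\otimes_RX_m.$$

(2) Restriction along $\nu$ and the adjunction $(U_1,\mathrm{res}_1)$ give
$$\mathcal F^{\circlearrowleft}(R)\simeq\mathrm{Map}_{\mathrm{Lie}^{BS^1}}\big((\mathbb D_\infty R)^{S^1},\mathrm{End}^L(\mathcal H_\bullet)\big).$$
Naturality of $\nu_B$ for $\sigma$ identifies $\mathbb D_1(\sigma)$ with $U_1(\Delta)$. So $\rho$ becomes restriction along the diagonal.

A point $p:\mathbb D_\infty R\to\mathcal G_{\mathcal C}$ corresponds to $q=\epsilon\circ U_2(p)$. By naturality of $\delta$,
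$$
\begin{aligned}
\mathfrak T_{\mathcal C}(p)\circ\nu&\simeq a\circ h(\epsilon)\circ h(U_2p)\circ\delta_{\mathbb D_\infty R}^{-1}\\
&\simeq a\circ h(\epsilon)\circ\delta_{\mathcal G_{\mathcal C}}^{-1}\circ U_1(p^{S^1}),
\end{aligned}
$$
naturally in $(R,p)$. The adjoint of the last map is $\widehat A^L_{\mathcal C}\circ p^{S^1}$.

(3) By (2), the lower composite sends $p$ to $\widehat A^L_{\mathcal C}\circ p^{S^1}\circ\Delta\simeq\widehat A^L_{\mathcal C}\circ\Delta\circ p$, naturally in $(R,p)$. As a map into the homotopy fixed points, this is $A^L_{\mathcal C}\circ p$. ∎

**Remark 8.2.** The map $\mathfrak T_{\mathcal C}$ also determines $\widehat A^L_{\mathcal C}$. For any Lie algebra $L$, the rule $f\mapsto(p\mapsto f\circ p^{S^1})$ is an equivalence
$$\mathrm{Map}_{\mathrm{Lie}^{BS^1}}\big(L^{S^1},\mathrm{End}^L(\mathcal H_\bullet)\big)\simeq\mathrm{Map}(\mathcal F_L,\mathcal F^{\circlearrowleft}).$$
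Indeed, both sides are the limit of $\mathcal F^{\circlearrowleft}(R)$ over the maps $\mathbb D_\infty R\to L$. On the left this follows from (3.4), since $(-)^{S^1}$ preserves sifted colimits. On the right it is the Yoneda lemma.

**Remark 8.3.** The maps above are those of [I2]. The duality functors of [I2, §5.5] are obtained by evaluating $(\pi,N)\mapsto N\otimes_B\mathbf 1$ on universal pairings, as are our vertical maps. Our $\lambda$ is the exchange map of [I2, §6.3], and our $\nu_B$ is the map $f_B$ of [I2, §7.1]. Hence $\delta$, $\mathfrak T_{\mathcal C}$ and the two Lie algebra actions agree as well. The functor $\mathcal F^{\circlearrowleft}$ is written $\mathcal F^{\circlearrowleft}_{A\oplus\mathrm{End}(\mathcal H_\bullet)}$ there.

## References

[AF1] D. Ayala and J. Francis, *Factorization homology of topological manifolds*, J. Topol. 8 (2015).

[AF2] D. Ayala and J. Francis, *Poincaré/Koszul duality*, Comm. Math. Phys. 365 (2019).

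[BGT] A. Blumberg, D. Gepner and G. Tabuada, *A universal characterization of higher algebraic K-theory*, Geom. Topol. 17 (2013).

[BR] C. Brav and N. Rozenblyum, *The cyclic Deligne conjecture and Calabi–Yau structures*, arXiv:2305.10323.

[Ca] J. Campbell, *Derived Koszul duality and topological Hochschild homology*, arXiv:1401.5147.

[DGI] W. Dwyer, J. Greenlees and S. Iyengar, *Duality in algebra and topology*, Adv. Math. 200 (2006).

[Fr] J. Francis, *The tangent complex and Hochschild cohomology of $\mathcal E_n$-rings*, Compos. Math. 149 (2013).

[GR] D. Gaitsgory and N. Rozenblyum, *A Study in Derived Algebraic Geometry*, Vol. II, Amer. Math. Soc., 2017.

[GHN] D. Gepner, R. Haugseng and T. Nikolaus, *Lax colimits and free fibrations in ∞-categories*, Doc. Math. 22 (2017).

[Ge] M. Gerstenhaber, *On the deformation of rings and algebras*, Ann. of Math. 79 (1964).

[Ha] A. Hatcher, *Algebraic Topology*, Cambridge Univ. Press, 2002.

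[He] B. Hennion, *Tangent Lie algebra of derived Artin stacks*, J. Reine Angew. Math. 741 (2018).

[I1] I. Iwanari, *Differential calculus of Hochschild pairs for infinity-categories*, SIGMA 16 (2020), 097.

[I2] I. Iwanari, *Moduli theory associated to Hochschild pairs*, arXiv:2104.02919.

[Kn] B. Knudsen, *Higher enveloping algebras*, Geom. Topol. 22 (2018).

[KS] M. Kontsevich and Y. Soibelman, *Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry*, Lecture Notes in Phys. 757, Springer, 2009.

[HTT] J. Lurie, *Higher Topos Theory*, Princeton Univ. Press, 2009.

[HA] J. Lurie, *Higher Algebra*, 2017.

[DAG] J. Lurie, *Derived Algebraic Geometry X: Formal Moduli Problems*, 2011.

[MM] J. Milnor and J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).

[NS] T. Nikolaus and P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).
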